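\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\vt}{\vartheta}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\title[Piecewise smooth Lagrangian fibrations without symmetry]{Global invariants of piecewise smooth Lagrangian fibrations without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Lagrangian torus fibrations of smooth symplectic manifolds which are smooth over each cell of a polyhedral decomposition of the base. No circle action or section is assumed, the base is arbitrary, and the walls may be curved and may meet in any pattern. The invariants are an integral affine structure and, on each wall, a formal translation and a sequence of $1$-forms on the fibres. They are subject to one inequality for each wall and one equation for each cell of codimension two. The case of one wall with circle symmetry is the theorem of Casta\~no-Bernard and Matessi on stitched fibrations. We also prove that these fibrations can be smoothed when the walls meet generically, and always in dimension four.
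\end{abstract}

\maketitle

\section{Introduction}

By the Arnold--Liouville theorem, a smooth proper Lagrangian submersion $f:X\to B$ with connected fibres looks the same near every fibre. Its invariants are therefore global, and Duistermaat \cite{Dui} determined them: an integral affine structure on $B$, and a cohomology class which obstructs the existence of a Lagrangian section. The Lagrangian fibrations constructed for mirror symmetry are often only piecewise smooth \cite{AAK,CBM2}. The classical theory then fails, even where all the fibres are smooth tori.

\medskip
Casta\~no-Bernard and Matessi \cite{CBM} found its replacement for \emph{stitched} fibrations. Their classification has three hypotheses:
\begin{itemize}
\item[(a)] a free Hamiltonian circle action preserves the fibres, and its moment map is a smooth component of $f$;
\item[(b)] $f$ is smooth away from one level set of this moment map;
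\item[(c)] one considers germs along a contractible wall, marked with a Lagrangian section and a homology basis.
\end{itemize}
The complete invariant is then a sequence of closed $1$-forms on the quotients of the fibres by the circle. Two families of bases with monodromy are treated in \cite[\S7]{CBM}, and the theory was applied in \cite{CBM2,CMS}. We know of no later classification which dispenses with (a) or (b). In another direction, Arnaud and Xue \cite{AX} and Arnaud and Zavidovique \cite{AZ} study when a Lagrangian foliation of low regularity has continuous action-angle coordinates. For our fibrations these coordinates are in general discontinuous.

\medskip
In this paper we remove all three hypotheses. We fix any smooth polyhedral decomposition of $B$, for instance a triangulation, and call its cells of codimension $0$, $1$ and $2$ \emph{chambers}, \emph{walls} and \emph{joints}. We only ask that $f$ be a smooth Lagrangian submersion over each closed chamber. As in the classification of \cite{CBM}, there are no singular fibres.

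\medskip
In \S\ref{sec:aa} we show that action coordinates define an integral affine structure $\A$ on the whole of $B$. In \S\ref{sec:nf} we find a normal form near a fibre. In \S\ref{sec:walls} we compare the angle coordinates on the two sides of a wall. They differ by a formal symplectomorphism, which is described by a formal translation and a sequence $\ell_1,\ell_2,\dots$ of exact $1$-forms on the fibres over the wall. The sequence is arbitrary except for the inequality
\[
1+\ell_1(\nu)>0,
\]
where $\nu$ is a characteristic vector field of the hypersurface lying over the wall. A \emph{wall system} is a choice of such a formal symplectomorphism for each wall, such that the product around each joint is the identity. Two wall systems are \emph{equivalent} if they differ by translations over the chambers. Our main result is proved in \S\ref{sec:class} (Theorem \ref{thm:main}).

\medskip
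\noindent\textbf{Theorem A.} The piecewise smooth Lagrangian fibrations over $B$ are classified, up to smooth fibre-preserving symplectomorphism, by the pairs $(\A,[g])$. Here $\A$ is an integral affine structure which is smooth on each chamber and $[g]$ is an equivalence class of wall systems. Every such pair occurs.

\medskip
The main difficulty is existence. A priori, chambers glued according to a wall system could wrap several times around a fibre, giving a branched space on which no compatible symplectic structure exists. Lemma \ref{lem:wind} shows that this never happens. For this reason there is no winding condition at the joints and no condition at all in higher codimension. In \S\ref{sec:one} we specialise to one wall and recover the theorem of \cite{CBM}. In \S\ref{sec:smooth} we ask whether the new invariants produce new symplectic manifolds (Theorem \ref{thm:smooth}).

\medskip
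\noindent\textbf{Theorem B.} Suppose that the walls meet generically, or that $\dim X\le4$. Then $f$ can be $C^0$-approximated by smooth Lagrangian fibrations of $X$ over the integral affine manifold $(B,\A)$.

\medskip
Generic patterns are those of Definition \ref{def:generic}. They include normal crossings, and they may be curved. We do not know whether Theorem B holds for all patterns when $\dim X\ge6$. Theorem A has no such restriction.

\medskip
Several ideas are borrowed. Describing the fibres on one side of a wall as a formal family of closed forms comes from \cite{CBM}. Gluing by wall automorphisms that are consistent in codimension two is familiar from the algebraic constructions of Kontsevich--Soibelman \cite{KS} and Gross--Siebert \cite{GS}. Generating functions are used to approximate and interpolate Lagrangian foliations in \cite{AX,Woo}. The criteria we use for inverting piecewise smooth maps are those of non-smooth analysis \cite{Cla,PR}, and the proof of Lemma \ref{lem:wind} adapts Hopf's secant homotopy \cite{Hopf}.

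\section{Action-angle coordinates}\label{sec:aa}

We write $T^n=\R^n/\Z^n$. A map on a closed subset of a manifold is \emph{smooth} if it extends smoothly to a neighbourhood. Two smooth maps have the same \emph{jet} along a set if their Taylor series agree at each of its points. \emph{Flat} means having zero jet.

A \emph{decomposition} of a smooth $n$-manifold $B$ without boundary is a homeomorphism from a locally finite complex of closed convex polyhedra onto $B$, which is a smooth embedding on each polyhedron. The polyhedra may be unbounded, and their images are the \emph{cells}. Smooth triangulations are examples, and so is the division of $\R^n$ into two half-spaces. We fix a decomposition. Two chambers are \emph{adjacent} if their intersection is a wall.

\begin{defi}\label{def:ps}
Let $(X,\omega)$ be a smooth symplectic $2n$-manifold. A \textbf{piecewise smooth Lagrangian fibration} is a continuous proper surjection $f:X\to B$ with connected Lagrangian fibres and the following property. For each chamber $P$, every point of $f^{-1}(P)$ has a neighbourhood $V$ and a smooth submersion $f_P:V\to B$ such that $f_P^{-1}(P)=V\cap f^{-1}(P)$ and $f_P=f$ on this set. An \textbf{isomorphism} from $f$ to $f'$ is a smooth symplectomorphism $\Psi$ with $f'\circ\Psi=f$.
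\end{defi}

The same definition applies over open subsets of $B$.

\begin{defi}
An \textbf{admissible affine structure} $\A$ is a maximal atlas of continuous charts on $B$, with transition maps in $\mathrm{GL}(n,\Z)\ltimes\R^n$, whose charts restrict to smooth embeddings on the chambers.
\end{defi}

Such an atlas gives $B$ a second smooth structure. The two structures agree on every cell, so Definition \ref{def:ps} is the same for both. Using the second one, let $\Lambda\subset T^*B$ be the lattice spanned by the differentials of affine coordinates $I_1,\dots,I_n$, and put
\[
\pi:X_0=T^*B/\Lambda\to B,\qquad Z_\tau=\pi^{-1}(\tau)\quad\text{for each cell }\tau .
\]
On $X_0$ we have local coordinates $(I,\theta)\in\R^n\times T^n$ with $\omega=dI\wedge d\theta$. A closed $1$-form $\beta$ on the base acts by the translation $t_\beta(I,\theta)=(I,\theta+\beta(I))$. We also use $\R^n\times T^n=T^*T^n$ with coordinates $(J,\vt)$, and identify a map $\alpha:T^n\to\R^n$ with the $1$-form $\alpha\cdot d\vt$.

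\begin{prop}\label{prop:aa}
Let $f:X\to B$ be a piecewise smooth Lagrangian fibration.
\begin{itemize}
\item[\textit{(i)}] Every $b_0\in B$ has a neighbourhood $U$ such that $f^{-1}(U)$ embeds symplectically in $\R^n\times T^n$, with the fibre over $b$ going to the graph of a closed $1$-form $\alpha_b=\alpha(b,\cdot)$, and $\alpha_{b_0}=0$. The map $\alpha$ is continuous. On each $(P\cap U)\times T^n$ it is smooth and $\det\partial_b\alpha\neq0$.
\item[\textit{(ii)}] The \emph{action coordinates} $b\mapsto[\alpha_b]\in H^1(T^n,\R)=\R^n$ define an admissible affine structure $\A$.
\item[\textit{(iii)}] For each chamber $P$ there is a symplectomorphism $\Theta_P:Z_P\to f^{-1}(P)$ over the identity of $P$, called an \emph{action-angle map}. It is unique up to replacing it by $\Theta_P\circ t_\beta$, with $\beta$ a smooth closed $1$-form on $P$. The map it induces on the homology of a fibre does not depend on $P$.
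\end{itemize}
\end{prop}

\begin{proof}
The Hamiltonian vector fields of the components of $f_P$ are tangent to the fibres over $P$ and commute there. As in the smooth case \cite{Dui}, their flows define a transitive, locally free action of $T^*_bP$ on $f^{-1}(b)$, so the fibres are tori. Choose a Weinstein neighbourhood of $f^{-1}(b_0)$. By properness it contains all nearby fibres. For each chamber $P\ni b_0$, the map $(f_P,\vt)$ is injective on $f^{-1}(b_0)$ and is a local diffeomorphism along it. This proves (i).

Put $a(b)=[\alpha_b]$. A closed $1$-form without zeros on a torus is not exact. Applied to $\alpha_b-\alpha_{b'}$, this shows that $a$ is injective, hence a chart by invariance of domain. Applied to $(\partial_b\alpha)v$ with $v\neq0$, it shows that $da$ is invertible on each chamber. By Stokes' theorem, $a_j(b)-a_j(b')$ is the symplectic area swept out by the $j$-th basic loop. So two such charts differ by an integral affine transformation, which proves (ii).

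Over $P$, the periods of the action of $T^*P$ are spanned by the $da_j$, again as in \cite{Dui}. By (i), $f^{-1}(P)\to P$ is a smooth bundle. Since $P$ is convex, it has a smooth section, and the pull-back of $\omega$ by this section is exact. Moving the section by a suitable primitive makes it Lagrangian, and acting on it gives $\Theta_P$. Any two action-angle maps commute with the action, so they differ by a section of $T^*P/\Lambda$. This section lifts to a $1$-form, which is closed because the maps are symplectic. Finally, $\Theta_P$ sends the $\theta_j$-circle to the unique homology class whose action is $I_j$ up to a constant. That class does not depend on $P$.
\end{proof}

For stitched fibrations, (ii) is proved in \cite[\S4]{CBM}. Until the end of \S\ref{sec:class} we give $B$ the smooth structure of an admissible affine structure $\A$.

\section{Normal forms}\label{sec:nf}

Let $S(I,\vt)$ be a smooth function, with $\vt\in T^n$. We call it \emph{non-degenerate} if
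\[
\det(1+\partial_I\partial_\vt S)\neq0 .
\]
In that case $\vt\mapsto\vt+\partial_IS$ is a covering of $T^n$ homotopic to the identity. It is therefore a diffeomorphism, and the determinant is \emph{positive}. The formula
\begin{equation}\label{eq:gen}
h(I,\ \vt+\partial_IS)=(I+\partial_\vt S,\ \vt)
\end{equation}
then defines a symplectic map $h$, which we say is \emph{generated} by $S$.

Let $C$ be a convex subset of a cell, and let $I$ be affine coordinates near $C$. (If $C$ is large, $I$ may be only a local diffeomorphism.) Consider a jet along $C\times T^n$ of maps $h=(J,\vt)$ to $\R^n\times T^n$. We call it \emph{graphical} if $h^*\omega-\omega$ is flat along $C\times T^n$ and the following holds for each $I\in C$: the map $\theta\mapsto\vt(I,\theta)$ is a diffeomorphism homotopic to the identity, and $h(\{I\}\times T^n)$ is the graph of a closed form of class $I$.

\begin{lem}\label{lem:gen}
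The graphical jets are exactly the jets generated by functions $S$ which are non-degenerate on $C\times T^n$. The jet of $S$ is unique up to adding $c+m\cdot I$, with $c\in\R$ and $m\in\Z^n$.
\end{lem}

\begin{proof}
Generated jets are clearly graphical. Conversely, let $h$ represent a graphical jet. Then $(I,\vt)$ are coordinates near $C\times T^n$, and $\theta-\vt$ lifts to an $\R^n$-valued function, uniquely up to $\Z^n$. The form
\[
\eta=(J-I)\cdot d\vt+(\theta-\vt)\cdot dI
\]
is exact on each fibre over $C$, and $d\eta=h^*\omega-\omega$. Extend the linear coordinates of the cell to coordinates near $C$, and contract radially to a point of $C$. The corresponding homotopy operator $K$ gives $\eta=dS+K(d\eta)$ for some function $S$. The contraction preserves $C\times T^n$, so $K(d\eta)$ is flat along this set. Thus \eqref{eq:gen} holds as an identity of jets, and $S$ is non-degenerate because $\vt\mapsto\theta$ is a diffeomorphism. Uniqueness holds because \eqref{eq:gen} determines the jet of $dS$ once the lift is chosen.
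\end{proof}

We want a converse to Proposition \ref{prop:aa}(i). The obstacle is that a piecewise smooth map with positive Jacobians need not be locally injective: a piecewise linear map of the plane can wrap twice around the origin. The following standard fact (cf.\ \cite{PR}) reduces injectivity to the computation of a degree.

\begin{lem}\label{lem:count}
Let $D\subset B$ be a closed coordinate ball. Let $\phi:D\to\R^n$ be continuous, and smooth with positive Jacobian on each $P\cap D$. Then $\phi$ is open on the interior of $D$, and each $p\notin\phi(\partial D)$ has at most $\deg(\phi,D,p)$ preimages.
\end{lem}

\begin{proof}
Each of the finitely many pieces is locally injective, so an interior point $b$ is isolated in $\phi^{-1}(\phi(b))$. Its index equals $\deg(\phi,D',p')$, where $D'$ is a small ball around $b$ and $p'$ is any point close enough to $\phi(b)$. We can take $p'$ in the image of the interior of a chamber in $D'$, and outside the images of the walls, which have measure zero. The degree then counts the preimages of $p'$ in $D'$, each with sign $+1$. So every index is positive. Both claims follow.
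\end{proof}

The next lemma computes the degree. It uses the global fact that the fibres are compact.

\begin{lem}\label{lem:wind}
Let $\Sigma\subset\R^n$ be a round sphere centred at $0$. For $v\in\Sigma$, let $\alpha_v$ be a closed $1$-form on $T^n$ of class $v$, without zeros, and depending continuously on $v$ in the $C^1$ topology. Then the maps $(v,\vt)\mapsto\alpha_v(\vt)$ and $(v,\vt)\mapsto v$ from $\Sigma\times T^n$ to $\R^n\setminus\{0\}$ are homotopic.
\end{lem}

\begin{proof}
Let $u_v$ be a primitive of $\alpha_v$ on $\R^n$. By compactness there are constants $c,M>0$ with
\[
|\nabla u_v|\ge c,\qquad |u_v(x+\xi)-u_v(x)-v\cdot\xi|\le M
\]
for all $v,x,\xi$. Let $x+\xi(v,x,t)$ be the position at time $t$ of the gradient trajectory of $u_v$ starting at $x$. The displacement $\xi$ is continuous, and periodic in $x$. We have $u_v(x+\xi)-u_v(x)\ge c^2t$. Hence $\xi\ne0$ for $t>0$, and $v\cdot\xi>0$ for $t=T:=2M/c^2$. The quotient $\xi/t$ extends continuously to $t=0$ with value $\alpha_v(x)$. So it is a homotopy in $\R^n\setminus\{0\}$ from $\alpha_v(x)$ to a vector whose scalar product with $v$ is positive. A linear homotopy finishes the proof.
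\end{proof}

\begin{prop}\label{prop:nf}
Let $U$ be the domain of an affine chart $I$, and let $\alpha:U\times T^n\to\R^n$ be continuous. Suppose that each $\alpha_I$ is closed of class $I$, and that on each $(P\cap U)\times T^n$ the map $\alpha$ is smooth with $\det\partial_I\alpha\ne0$. Then every point of $U$ has a neighbourhood $U'$ such that the graphs of the $\alpha_I$, $I\in U'$, are disjoint and fill an open subset of $\R^n\times T^n$. They are the fibres of a piecewise smooth Lagrangian fibration with action coordinates $I$.
\end{prop}

\begin{proof}
Subtracting a closed form, we may assume that the point is $I=0$ and that $\alpha_0=0$. On each chamber $\alpha=I+\partial_\vt S_P$ with $S_P$ non-degenerate, so $\det\partial_I\alpha>0$. Choose a small closed ball $D$ around $0$ which meets only chambers containing $0$. By the inverse function theorem and compactness of $T^n$, we can choose it so that every $\alpha(\cdot,\vt)$ is injective on every $P\cap D$. In particular $\alpha_I$ has no zeros for $I\in\partial D$. Let $c>0$ be the minimum of $|\alpha|$ on $\partial D\times T^n$.

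By Lemma \ref{lem:wind}, $\deg(\alpha(\cdot,\vt),D,p)=1$ whenever $|p|<c$. Let $U'$ be the set of $I\in D$ with $\max_\vt|\alpha(I,\vt)|<c$. By Lemma \ref{lem:count}, the map $(I,\vt)\mapsto(\alpha(I,\vt),\vt)$ is injective on $U'\times T^n$, so it is an open embedding. On each chamber it is the restriction of a local diffeomorphism. The first component of its inverse is therefore a fibration as in Definition \ref{def:ps}.
\end{proof}

\begin{ex}\label{ex:spline}
For any decomposition, let $S(I,\vt)$ be continuous, and smooth on each chamber with $\|\partial_I\partial_\vt S\|<1$. Then $\alpha=I+\partial_\vt S$ defines a piecewise smooth fibration near each fibre. For instance, $S=\sum_j\min(I_j,0)\,s_j(\vt)$, with arbitrary $C^1$-small functions $s_j$, gives $n$ crossing walls.
\end{ex}

\section{The invariants of a wall}\label{sec:walls}

For a cell $\tau$, let $G_\tau$ be the set of jets along $Z_\tau$ of smooth maps $g$ to $X_0$, defined near $Z_\tau$, such that
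\begin{itemize}
\item[\textit{(i)}] $g^*\omega-\omega$ is flat along $Z_\tau$;
\item[\textit{(ii)}] $g$ maps each fibre over $\tau$ to itself by a diffeomorphism homotopic to the identity.
\end{itemize}
This is a group under composition. For $\tau'\subset\tau$ there is a restriction homomorphism $G_\tau\to G_{\tau'}$, which we omit from the notation.

\begin{defi}
A \textbf{wall system} assigns to each ordered pair of adjacent chambers an element $g_{PQ}\in G_{P\cap Q}$, with $g_{QP}=g_{PQ}^{-1}$, subject to the following condition. If $P_0,P_1,\dots,P_m=P_0$ are the chambers around a joint $\rho$, in cyclic order, then
\begin{equation}\label{eq:joint}
g_{P_0P_1}\,g_{P_1P_2}\cdots g_{P_{m-1}P_m}=1\quad\text{in } G_\rho .
\end{equation}
Two wall systems $g,g'$ are \textbf{equivalent} if there are smooth closed $1$-forms $\beta_P$ on the chambers with $g'_{PQ}=t_{\beta_P}^{-1}\,g_{PQ}\,t_{\beta_Q}$.
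\end{defi}

Let $f$ be a piecewise smooth fibration inducing $\A$, and choose action-angle maps $\Theta_P$. The set $Z_P$ is the closure of its interior, so $\Theta_P$ has a well-defined jet along it, which is symplectic to infinite order. By Proposition \ref{prop:aa}(iii), the jets
\[
g_{PQ}=\Theta_P^{-1}\circ\Theta_Q
\]
form a wall system, and changing the $\Theta_P$ replaces it by an arbitrary equivalent one. We call $\mathrm{inv}(f)=(\A,[g])$ the \textbf{invariants} of $f$. Isomorphic fibrations have the same invariants.

\medskip
We now describe $G_\Gamma$ for a wall $\Gamma$. Near $\Gamma$ choose affine coordinates $I$, and smooth coordinates $(r,y)$ with $r=0$ on $\Gamma$. Let $\nu$ be the vector field on the fibres over $\Gamma$ with components $\nu_j=\partial r/\partial I_j$. It spans the kernel of $\omega|_{Z_\Gamma}$. Forms on the fibres are always taken to depend smoothly on the base point.

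\begin{prop}\label{prop:wall}
The elements of $G_\Gamma$ correspond bijectively to the pairs $(\ell,\beta)$ where
\begin{itemize}
\item[\textit{(i)}] $\ell=\{\ell_k\}_{k\ge1}$ is a sequence of exact $1$-forms on the fibres of $Z_\Gamma$, with $1+\ell_1(\nu)>0$;
\item[\textit{(ii)}] $\beta$ is the jet along $\Gamma$ of a closed $1$-form on the base, taken modulo $\Lambda$.
\end{itemize}
The pair $(\ell,\beta)$ corresponds to $g_\ell\circ t_\beta$. Here $g_\ell$ is generated by $\sum_{k\geq1}r^ks_k(y,\vt)$, where $\partial_\vt s_k=\ell_k$ and $s_k(y,0)=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:gen}, the elements of $G_\Gamma$ are the jets generated by non-degenerate functions $S$ with $\partial_\vt S=0$ over $\Gamma$. Write $S=S_0(I)+\tilde S$, where $S_0(I)=S(I,0)$. Then $\tilde S$ vanishes over $\Gamma$, so its jet is a series $\sum_{k\ge1}r^ks_k$ with $s_k(y,0)=0$. Every such series occurs, by Borel's lemma. Formula \eqref{eq:gen} shows that $S$ generates $g_\ell\circ t_\beta$ with $\beta=-dS_0$. The ambiguity in $S$ changes $\beta$ by $\Lambda$ and does not change $\ell$. Over $\Gamma$ we have $\partial_I\partial_\vt S=dr\otimes\ell_1$, so $\det(1+\partial_I\partial_\vt S)=1+\ell_1(\nu)$. Hence non-degeneracy is the stated inequality.
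\end{proof}

Geometrically, suppose that $g_{PQ}=g_\ell\circ t_\beta$. Then, in the action-angle coordinates of $P$ and to infinite order in $r$, the fibre over $I\in Q$ is the graph of $I+\sum r^k\ell_k$.

\medskip
A \emph{gallery} is a sequence of chambers in which consecutive terms are adjacent. The next lemma explains why cells of codimension greater than two impose no conditions.

\begin{lem}\label{lem:gallery}
Let $g$ be a wall system and $\tau$ a cell. Any two chambers containing $\tau$ are joined by a gallery of chambers containing $\tau$. The product of the elements of $g$ along this gallery, taken in $G_\tau$, depends only on its ends.
\end{lem}

\begin{proof}
Let $W$ be the union of the relative interiors of the cells containing $\tau$. It is open, and it contracts linearly to an interior point of $\tau$. A path in $W$ transverse to all the cells meets only chambers and walls, so it determines a gallery. This proves the first claim. Every closed gallery of chambers containing $\tau$ comes from such a loop. The loop bounds a disc in $W$ which is transverse to all the cells. This disc misses the cells of codimension at least three, and meets the joints in finitely many points. So the product along the loop is a product of conjugates of expressions \eqref{eq:joint} and their inverses, for joints containing $\tau$. It is therefore trivial in $G_\tau$.
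\end{proof}

Thus a wall system defines $g_{PQ}\in G_{P\cap Q}$ for \emph{all} pairs of chambers that meet, with $g_{PP}=1$ and
\begin{equation}\label{eq:cocycle}
g_{PQ}\,g_{QR}=g_{PR}\quad\text{in } G_{P\cap Q\cap R}.
\end{equation}
If $g$ comes from a fibration, then $g_{PQ}=\Theta_P^{-1}\Theta_Q$ for all these pairs.

\section{The global classification}\label{sec:class}

We need two facts about jets.

\begin{lem}\label{lem:paste}
Let an open subset of $\R^N$ be covered by finitely many relatively closed sets $E_i$. Let $F_i$ be smooth near $E_i$, and suppose that $F_i$ and $F_k$ have the same jet along $E_i\cap E_k$. Then the function equal to $F_i$ on $E_i$ is smooth.
\end{lem}

\begin{proof}
For a multi-index $\mu$, define $F^\mu=\partial^\mu F_i$ on $E_i$. Near a point $x$ only the sets containing $x$ occur. Taylor's formula for the corresponding $F_i$ shows that $F^\mu$ is differentiable at $x$, with partial derivatives $F^{\mu+e_j}(x)$.
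\end{proof}

The second fact combines Whitney's extension theorem with \L ojasiewicz's gluing theorem for regularly situated sets \cite[Ch.~I, \S\S4--5]{Mal}. Finite unions of convex polyhedra are regularly situated, and the torus factor is handled by a partition of unity.

\begin{lem}\label{lem:whitney}
Let $C_1,\dots,C_m\subset\R^n$ be compact convex polyhedra, and let $S^i$ be a smooth function near $C_i\times T^n$. Suppose that $S^i$ and $S^k$ have the same jet along $(C_i\cap C_k)\times T^n$ for all $i,k$. Then some smooth function on $\R^n\times T^n$ has the jet of $S^i$ along $C_i\times T^n$ for every $i$.
\end{lem}

\begin{prop}\label{prop:unique}
If $\mathrm{inv}(f)=\mathrm{inv}(f')$, then $f$ and $f'$ are isomorphic.
\end{prop}

\begin{proof}
Choose action-angle maps $\Theta_P$ and $\Theta'_P$ which give the same wall system $g$. By Lemma \ref{lem:gallery}, $\Theta_Q=\Theta_Pg_{PQ}$ and $\Theta'_Q=\Theta'_Pg_{PQ}$ as jets, for all chambers that meet. So $\Theta'_P\Theta_P^{-1}$ and $\Theta'_Q\Theta_Q^{-1}$ have the same jet along $f^{-1}(P\cap Q)$. By Lemma \ref{lem:paste}, these maps form a smooth map $\Psi:X\to X'$, and their inverses form its smooth inverse. It is symplectic, and $f'\circ\Psi=f$.
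\end{proof}

\begin{prop}\label{prop:exist}
Every wall system $g$ for $\A$ is the wall system of a piecewise smooth Lagrangian fibration inducing $\A$.
\end{prop}

\begin{proof}
Let $X$ be the quotient of the disjoint union of the $Z_P$ in which $z\in Z_Q$ is identified with $g_{PQ}(z)\in Z_P$ whenever $\pi(z)\in P\cap Q$. This is an equivalence relation by \eqref{eq:cocycle}. We obtain a continuous proper map $f:X\to B$ and bijections $\Theta_P:Z_P\to f^{-1}(P)$. It remains to construct Darboux charts on $X$.

Fix $b\in B$ and affine coordinates $I$ near $b$. Let $P_1,\dots,P_m$ be the chambers containing $b$, and write $g_{ij}=g_{P_iP_j}$. We claim that there are non-degenerate functions $S_j$, defined near $\{b\}\times T^n$, which generate maps $\Phi_j$ with
\begin{equation}\label{eq:match}
\Phi_j=\Phi_i\circ g_{ij}\quad\text{as jets along } Z_{P_i\cap P_j},
\end{equation}
over a neighbourhood of $b$.

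Take $S_1=0$, and suppose that $S_1,\dots,S_{j-1}$ have been constructed. In the linear coordinates of $P_j$, choose a small compact convex polyhedral neighbourhood $C$ of $b$ in $P_j$. For $i<j$, the set $C_i=C\cap P_i$ is a convex polyhedron containing $b$. The jet $h_i=\Phi_i\circ g_{ij}$ along $C_i\times T^n$ is graphical, because $g_{ij}$ preserves each fibre over $C_i$. Along $(C_i\cap C_k)\times T^n$, the induction hypothesis and \eqref{eq:cocycle} give
\[
h_k=\Phi_k\,g_{kj}=\Phi_i\,g_{ik}\,g_{kj}=h_i .
\]
By Lemma \ref{lem:gen}, $h_i$ has a generating function $S^i$. We can normalise these functions so that they all have the same value and differential at the point $(b,0)$. The set $C_i\cap C_k$ is convex and contains $b$. So, by the uniqueness in Lemma \ref{lem:gen}, $S^i$ and $S^k$ have the same jet along $(C_i\cap C_k)\times T^n$. Let $S_j$ be a common extension, given by Lemma \ref{lem:whitney}. It is non-degenerate on $\{b\}\times T^n$, hence nearby. This proves the claim.

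By \eqref{eq:match}, the $\Phi_j$ descend to a continuous map $\Phi:f^{-1}(U)\to\R^n\times T^n$ with $\Phi\circ\Theta_{P_j}=\Phi_j$, where $U$ is a neighbourhood of $b$. This map sends the fibre over $I$ bijectively to the graph of a form $\alpha_I$, and $\alpha=I+\partial_\vt S_j$ over $P_j$. So $\alpha$ satisfies the hypotheses of Proposition \ref{prop:nf}. After shrinking $U$, the map $\Phi$ is a continuous bijection onto an open set, and carries $f$ to the fibration given by that proposition. Both fibrations are proper over $U$, so $\Phi$ is a homeomorphism onto its image.

Let $\Phi'$ be another such chart. Over a chamber $P$, the transition map $\Phi'\Phi^{-1}$ is the symplectic map $\Phi'_P\Phi_P^{-1}$. By \eqref{eq:match}, these maps have the same jets where two chambers meet. So the transition map is smooth by Lemma \ref{lem:paste}, and symplectic. The space $X$ is Hausdorff, since two points either lie in different fibres or lie in one chart, and it is covered by countably many charts. Thus $X$ is a smooth symplectic manifold. By Proposition \ref{prop:nf}, $f$ is a piecewise smooth fibration inducing $\A$. The $\Theta_P$ are action-angle maps, and $\Theta_P^{-1}\Theta_Q=\Phi_P^{-1}\Phi_Q=g_{PQ}$.
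\end{proof}

Together these propositions give the classification.

\begin{thm}\label{thm:main}
Let $B$ be any smooth manifold with any decomposition. The map $f\mapsto\mathrm{inv}(f)$ is a bijection from the isomorphism classes of piecewise smooth Lagrangian fibrations over $B$ to the pairs $(\A,[g])$, where $\A$ is an admissible affine structure and $[g]$ is an equivalence class of wall systems for $\A$.
\end{thm}

\begin{rem}
Maps of the base are easily included. Let $\phi:B\to B'$ be a homeomorphism which maps each cell diffeomorphically onto a cell. Applying the theorem to $\phi\circ f$ and $f'$ shows that $\phi$ is covered by a smooth symplectomorphism if and only if it carries $\mathrm{inv}(f)$ to $\mathrm{inv}(f')$.
\end{rem}

\begin{rem}
By Lemma \ref{lem:paste}, $f$ is smooth with respect to $\A$ if and only if $I\circ g_{PQ}=I$ for every wall, that is, if and only if all the sequences $\ell$ vanish. Only the translations $\beta$ then remain, and they encode Duistermaat's class. In general the equations \eqref{eq:joint} are non-linear. The proof above shows that all their local solutions come from the families $\alpha$ of Proposition \ref{prop:nf}.
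\end{rem}

\section{Fibrations with one wall}\label{sec:one}

We now give the marked form of the theorem for one wall, in order to compare it with \cite{CBM}. Let $B=\R\times\R^{n-1}$, with its standard smooth structure and coordinates $b=(r,y)$. The chambers are $B^\pm=\{\pm r\ge0\}$ and the wall is $\Gamma=\{r=0\}$. We work with germs along $\Gamma$. This is harmless, because the neighbourhoods $\{|r|<\epsilon(y)\}$ are diffeomorphic to $B$ with its decomposition.

Action coordinates on $B^+$ extend to a local diffeomorphism $I$ from a neighbourhood of $\Gamma$ to $\R^n$. We fix such a map $I$, and put $\nu_j=\partial r/\partial I_j$ as before. A \emph{marked germ} is a pair $(f,\sigma)$, where $f$ has action coordinates $I$ on $B^+$, and $\sigma\subset X$ is a smooth Lagrangian submanifold meeting each fibre transversally in one point. An \emph{equivalence} of marked germs is a smooth symplectomorphism which matches the sections, and covers a smooth diffeomorphism equal to the identity on $B^+$.

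Let $a$ be the action coordinates of $f$ which extend $I|_{B^+}$, and let $a^-=a|_{B^-}$. Let $\Theta_\pm$ be the action-angle maps which send the zero section to $\sigma$. Since $\sigma$ is smooth, $g=\Theta_+^{-1}\Theta_-$ preserves the zero section to infinite order. Hence it has a unique generating jet $S(a,\vt)$ with $S(a,0)=0$. The Taylor expansion
\begin{equation}\label{eq:ell}
a^-(b)+\partial_\vt S(a^-(b),\vt)\ \sim\ I(b)+\sum_{k\ge1}r^k\ell_k(y,\vt)
\end{equation}
defines \emph{closed} $1$-forms $\ell_k$ on the fibres of $\Gamma\times T^n$.

\begin{thm}\label{thm:one}
The map $(f,\sigma)\mapsto\{\ell_k\}$ is a bijection from the equivalence classes of marked germs to the sequences of fibrewise closed $1$-forms on $\Gamma\times T^n$ with $1+\ell_1(\nu)>0$.
\end{thm}

\begin{proof}
Taking cohomology classes in \eqref{eq:ell} gives $a^-\sim I+\sum r^k[\ell_k]$. So $\{\ell_k\}$ determines, and is determined by, the jets of $a^-$ and $S$. Over $\Gamma$ we have
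\[
\frac{\det da^-}{\det dI}=1+[\ell_1](\nu),\qquad
\det(1+\partial_a\partial_\vt S)\,\frac{\det da^-}{\det dI}=1+\ell_1(\nu).
\]
The first quantity is positive because $a$ is a local homeomorphism. The second is then positive because $S$ is non-degenerate.

Conversely, suppose that $1+\ell_1(\nu)>0$. Averaging over the fibres gives $1+[\ell_1](\nu)>0$. So Borel's lemma provides a map $a^-$ with the required jet which, together with $I|_{B^+}$, defines an admissible affine structure near $\Gamma$. Formula \eqref{eq:ell} then defines a non-degenerate jet $S$ with $S(a,0)=0$. There are no joints, so Proposition \ref{prop:exist} gives a fibration. The images of the two zero sections have contact of infinite order along their common boundary, so they form a smooth $\sigma$.

Suppose that two marked germs have the same sequence. Then $\phi=(a')^{-1}\circ a$ is the identity on $B^+$ and has the jet of the identity from the side of $B^-$, so it is smooth. The fibrations $\phi\circ f$ and $f'$ have the same action coordinates and the same $g$. The isomorphism of Proposition \ref{prop:unique} matches their sections. Finally, consider an equivalence covering a diffeomorphism $\phi$. Then $\phi$ has the jet of the identity along $\Gamma$, and $a'\circ\phi=a$. The equivalence also matches the maps $\Theta_\pm$. So it preserves the jets of $a^-$ and $S$.
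\end{proof}

\begin{rem}
A stitched fibration is the case where $I=(r,y)$ and $r\circ f$ is smooth. By \eqref{eq:ell}, smoothness of $r\circ f$ means that $\ell_k(\partial_{\vt_1})=0$ for all $k$. Being closed, the $\ell_k$ then descend to the quotients of the fibres by the first circle. Since $\nu=\partial_{\vt_1}$, the inequality is automatic. We obtain exactly the invariants and the classification of \cite[\S\S5--6]{CBM}.
\end{rem}

\begin{ex}
Take $I=(r,y)$ and $\ell_1=\frac12\sum_{j=1}^n\cos(2\pi\vt_j)\,d\vt_j$. Let $H$ be a smooth function on $X$ which is constant on the fibres. Along $f^{-1}(\Gamma)$ we have $dH=c(y)\cdot dJ$ in the action-angle coordinates $(J,\vt)$ of $B^+$. Differentiating $H$ with respect to $r$ from the side of $B^-$ shows that $c(y)\cdot\ell_1$ does not depend on $\vt$. Hence $c=0$. So every smooth first integral is critical along $f^{-1}(\Gamma)$, and no change of coordinates on the base makes this fibration stitched.
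\end{ex}

\section{Smoothing}\label{sec:smooth}

In this section $B$ has its given smooth structure. Let $x\in f^{-1}(b)$ and let $P$ be a chamber containing $b$. Denote by
\[
A_P(x):T_bB\to T_xX/T_xf^{-1}(b)
\]
the inverse of the isomorphism induced by $df_P$. In the chart of Proposition \ref{prop:aa}(i), $A_P$ is the matrix $\partial_b\alpha$ computed on $P$. Each map $\alpha(\cdot,\vt)$ is injective, so the determinants of these matrices all have the same sign. We orient our coordinates to make it positive. Note also that $\alpha$ is locally Lipschitz in $b$, since it is continuous and agrees at each point with one of finitely many smooth maps.

\begin{defi}\label{def:generic}
The fibration $f$ is \textbf{tame} if, for every $x$, all convex combinations of the maps $A_P(x)$ are invertible. The decomposition is \textbf{generic} if, at every point $b$, the tangent cones of the chambers are the domains of linearity of a function
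\[
m_1+\dots+m_s,\qquad m_i=\max(0,x_{i,1},\dots,x_{i,k_i}),
\]
where the $x_{i,j}$ are linearly independent linear forms on $T_bB$ and $s\ge0$.
\end{defi}

Tameness is Clarke's condition \cite{Cla}. Among generic decompositions, the case where all $k_i=1$ is that of normal crossings. The case $s=1$ is the one in which exactly $k+1$ chambers meet along a cell of codimension $k$.

\begin{lem}\label{lem:generic}
Over a generic decomposition, every piecewise smooth Lagrangian fibration is tame.
\end{lem}

\begin{proof}
Fix $(b,\vt)$. The one-sided directional derivative of $\alpha(\cdot,\vt)$ at $b$ equals $A_P$ on the interior of the tangent cone of $P$. Since $\alpha$ is Lipschitz, these linear maps form a continuous map $L$. Modulo their common linear subspace, the cones form a simplicial fan with $\sum(k_i+1)$ rays. So the continuous functions which are linear on each cone form a space of dimension $n+s$, spanned by the linear functions and the $m_i$. Therefore $L=A+\sum w_im_i$, for a matrix $A$ and vectors $w_i$.

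It follows that the $A_P$ are the matrices $A+\sum w_i\otimes\lambda_i$, where each $\lambda_i$ independently takes the values $0,x_{i,1},\dots,x_{i,k_i}$. Their convex combinations have the same form, with each $\lambda_i$ in the simplex spanned by these values. The determinant is affine in each $\lambda_i$ separately, and it is positive at all the vertices. So it is positive throughout.
\end{proof}

\begin{prop}\label{prop:tame}
Let $f:X\to B$ be tame, with affine structure $\A$. Then $f$ can be approximated in the fine $C^0$ topology by Lagrangian fibrations $X\to B$ which are smooth submersions with respect to $\A$ and which induce $\A$.
\end{prop}

\begin{proof}
We first smooth $f$ locally. Let $D$ be a closed coordinate ball inside a set $U$ as in Proposition \ref{prop:aa}(i). Let $\chi:D\to[0,1]$ be smooth and supported in the interior. Let $\alpha^\epsilon$ be the convolution of $\alpha$, in the variable $b$, with a non-negative mollifier of width $\epsilon$. Put
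\[
\alpha'=(1-\chi)\alpha+\chi\alpha^\epsilon .
\]
Each $\alpha'_b$ is closed, and on a chamber $P$ we have
\begin{equation}\label{eq:moll}
\partial_b\alpha'=(1-\chi)A_P+\chi\,\partial_b\alpha^\epsilon+(\alpha^\epsilon-\alpha)\otimes d\chi .
\end{equation}
Fix $(b_0,\vt_0)\in D\times T^n$. By tameness, the convex hull of the matrices $A_P(b_0,\vt_0)$ has a convex open neighbourhood $N$ consisting of matrices of positive determinant. Since $\alpha$ is Lipschitz, $\partial_b\alpha^\epsilon$ is an average of nearby values of the $A_P$, and the last term of \eqref{eq:moll} is $O(\epsilon)$. So all the matrices \eqref{eq:moll} lie in $N$, for $(b,\vt)$ near $(b_0,\vt_0)$ and $\epsilon$ small. By compactness, for small $\epsilon$ all convex combinations of the matrices \eqref{eq:moll} at a point of $D\times T^n$ have positive determinant.

The map $\alpha'(\cdot,\vt)$ agrees with the embedding $\alpha(\cdot,\vt)$ near $\partial D$. So its degree is $1$ over the image of the interior of $D$ under that embedding, and $0$ outside the image of $D$. By Lemma \ref{lem:count}, it is an embedding with the same image. The graphs of the $\alpha'_b$ therefore define a new fibration $f'$ of $X$, equal to $f$ outside $f^{-1}(D)$. It is piecewise smooth and tame. It is smooth over the interior of $\{\chi=1\}$, and over every open set over which $f$ is smooth. As $\epsilon\to0$, the forms $\alpha'_b$ converge uniformly to $\alpha_b$ with all their $\vt$-derivatives. The old and new action coordinates $a,a'$ embed $D$ and agree near $\partial D$. So $a^{-1}\circ a'$ is a small homeomorphism, supported in $D$, which carries the new affine structure to the old one.

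Now choose a locally finite family of such balls $D_i$, with functions $\chi_i$ for which the interiors of the sets $\{\chi_i=1\}$ cover $B$. Apply the local step to each $D_i$ in turn. At each step take $\epsilon$ so small that the fibres over the finitely many $D_j$ meeting $D_i$ remain graphs in their Weinstein charts, and that the total displacement stays within the prescribed bound. The process is locally finite, and it ends with a smooth Lagrangian fibration. Compose this fibration with the locally finite product of the homeomorphisms $a^{-1}\circ a'$. The result induces $\A$ and is smooth with respect to it.
\end{proof}

When $n=2$, tameness can fail only at the vertices. To remove these we use a theorem of Giroux and Massot \cite{GM}, in the case of the unit cotangent bundle $S^*T^2$ with its canonical contact structure: \emph{a coorientation-preserving contactomorphism of $S^*T^2$ which is smoothly isotopic to the identity is contact isotopic to the identity}. By Waldhausen \cite{Wal}, it suffices that it be homotopic to the identity.

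\begin{prop}\label{prop:vertex}
Let $n=2$. Over an arbitrarily small disc around a vertex, $f$ can be replaced by a piecewise smooth fibration of the same region of $X$ which induces $\A$ and is smooth with respect to $\A$ near the vertex.
\end{prop}

\begin{proof}
Use action coordinates $v$ centred at the vertex, with $\alpha_0=0$. As $s\to0^+$, the rescaled families $\alpha^{(s)}(v,\vt)=s^{-1}\alpha(sv,\vt)$ converge locally uniformly to the family $\hat\alpha$ which equals $A_P(0,\vt)v$ on the tangent sector of $P$. A vector $v\neq0$ lies in one or two sectors. In the second case the two matrices agree on $v$, so they differ by a matrix of rank at most one. In either case their convex hull $K(v,\vt)$ consists of matrices of positive determinant.

Let $R_\varphi$ be the rotation by $\varphi$, and let $\rho\geq0$ be an even bump function concentrated near $0$. Put
\[
\tilde\alpha(v,\vt)=\frac{\int\rho(\varphi)\,\hat\alpha(R_\varphi v,\vt)\,d\varphi}{\int\rho(\varphi)\cos\varphi\,d\varphi},
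\qquad
\alpha'=\chi\tilde\alpha+(1-\chi)\alpha^{(s)},
\]
where $\chi(v)\in[0,1]$ equals $1$ for $|v|\le1$ and $0$ for $|v|\ge2$. The forms $\tilde\alpha_v$ and $\alpha'_v$ are closed of class $v$. The family $\tilde\alpha$ is homogeneous of degree one, and smooth for $v\ne0$. We argue as after \eqref{eq:moll} on the annulus $1\le|v|\le2$, using convex neighbourhoods of the sets $K(v,\vt)$. This shows that, if $s$ is small and $\rho$ is sufficiently concentrated, then $\tilde\alpha$ and $\alpha'$ have positive Jacobians in $v$ for $0<|v|\le3$.

By Euler's identity, $\tilde\alpha_v$ has no zeros for $v\ne0$. By Lemma \ref{lem:wind}, the covering of the circle induced by $\tilde\alpha(\cdot,\vt)$ has degree one, so $\tilde\alpha(\cdot,\vt)$ is a homeomorphism of the plane. The origin thus has index one, and the proof of Lemma \ref{lem:count} applies to $\alpha'(\cdot,\vt)$ on the disc $|v|\le3$. Hence, over this disc, the graphs of the $\alpha'_v$ are disjoint and fill the same set as those of the $\alpha^{(s)}_v$.

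Write $\tilde\alpha=v+\partial_\vt S$ with $S(v,0)=0$. The function $S$ is homogeneous, so it generates a symplectomorphism $\Phi$ of $(\R^2\setminus\{0\})\times T^2$ which commutes with dilations. This is the lift of a coorientation-preserving contactomorphism of $S^*T^2$, which is homotopic to the identity by Lemma \ref{lem:wind}. By the theorem quoted above, $\Phi$ is the time-one map of a homogeneous time-dependent Hamiltonian. Cutting off this Hamiltonian close to the zero section gives a Hamiltonian diffeomorphism $\Psi$ of $\R^2\times T^2$ which equals $\Phi$ for $|v|\ge\frac12$.

Take as new fibres the tori $\Psi(\{v\}\times T^2)$ for $|v|\le1$, and the graphs of $\alpha'_v$ for $\frac12\le|v|\le3$. The two descriptions agree on the overlap, and the action coordinates are still $v$. Scaling back by $s$ gives the required fibration, which differs from $f$ only over the disc of radius $2s$.
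\end{proof}

\begin{thm}\label{thm:smooth}
Let $f:X\to B$ be a piecewise smooth Lagrangian fibration with affine structure $\A$. Suppose that the decomposition is generic, or more generally that $f$ is tame, or that $n\le2$. Then $f$ can be approximated in the fine $C^0$ topology by smooth Lagrangian fibrations of $X$ over $(B,\A)$. In particular, $X$ is symplectomorphic to the total space of one of the smooth fibrations over $(B,\A)$ classified by Duistermaat.
\end{thm}

\begin{proof}
The first two cases follow from Lemma \ref{lem:generic} and Proposition \ref{prop:tame}. For $n=1$ every decomposition is generic. For $n=2$, give $B$ the smooth structure of $\A$ and apply Proposition \ref{prop:vertex} at every vertex. The new fibration is smooth near the vertices. At all other points the decomposition is generic, and the proof of Lemma \ref{lem:generic} is pointwise. So the new fibration is tame, and Proposition \ref{prop:tame} applies.
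\end{proof}

\section{More smoothings?}

Theorem \ref{thm:main} holds for every decomposition, but we have proved Theorem \ref{thm:smooth} in that generality only for $n\le2$. The proof of Proposition \ref{prop:vertex} relies on three-dimensional contact topology. To imitate it in higher dimensions, one would like to know that a contactomorphism of $S^*T^n$ generated by a homogeneous function $S$ is contact isotopic to the identity. We can neither prove nor disprove this, and we leave the following open.

\medskip
\noindent\textbf{Question.} For $n\ge3$, can every piecewise smooth Lagrangian fibration be approximated by smooth ones?

\end{document}
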